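\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ANNs}{\mathbf{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\TV}{\operatorname{TV}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Space-time deep neural network approximations\\ for high-dimensional parabolic equations\\ with arbitrarily rough drift}
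\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Deep artificial neural networks (ANNs) are known to approximate solutions of many parabolic partial differential equations (PDEs) with a number of parameters that is polynomial in the dimension $d$ and in the reciprocal of the accuracy. The known proofs rely on the stability of the trajectories of an associated stochastic differential equation. They need the product of the time horizon and a (one-sided) Lipschitz constant of the drift to stay bounded as $d$ grows. This excludes chaotic dynamics, discontinuous feedback controls, and general drifts that are themselves ANNs. We prove that no regularity of the drift is needed if the noise is non-degenerate. Whenever the coefficients and the initial value can be approximated by ANNs of polynomial size, so can the solutions of linear and semilinear Kolmogorov PDEs, uniformly on space-time regions. The drift may grow superlinearly or be discontinuous. The size and the Lipschitz constant of the diffusion coefficient, the size of its inverse and, for linear equations, the time horizon may all grow polynomially in $d$. The key result is a total variation bound for a randomized Euler scheme with measurable drift which is polynomial in all these quantities. Both structural assumptions on the noise are needed. Without non-degeneracy, exponentially large ANNs can be necessary. Without the Lipschitz bound on the diffusion coefficient, ANNs of polynomial size with at most exponentially large weights fail unless $\mathsf{NP}\subseteq\mathsf{P/poly}$.
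\end{abstract}

\tableofcontents

\section{Introduction}

Many partial differential equations (PDEs) in stochastic control, finance, and statistical physics are posed in spaces of very large dimension $d$. The cost of grid-based methods for such equations grows exponentially in $d$, a phenomenon known as the \emph{curse of dimensionality} (cf.\ Bellman~\cite{Bellman}). Methods based on deep artificial neural networks (ANNs) have performed well on these equations in simulations (cf., e.g., \cite{HJE,SS} and the survey \cite{EHJ}). This raises the question for which PDEs there are ANNs that approximate the solution to accuracy $\eps$ with a number of parameters polynomial in $d$ and $1/\eps$.

Positive answers were first obtained for linear Kolmogorov PDEs at a fixed time (cf., e.g., \cite{GHJW,JSW,RZ,GGJKS,GS}). Hornung, Jentzen, \& Salimova~\cite{HJS} extended them to space-time regions, and their article is the starting point of the present one. Semilinear equations are treated, e.g., in \cite{HJKN,CHW,NN,MS} and, on space-time regions, in Ackermann et al.~\cite{AJKP}.

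As far as we know, all results of this kind either have no drift or control the trajectories of a stochastic differential equation (SDE) through Gronwall's inequality. This produces a factor $e^{LT}$, where $T$ is the time horizon and $L$ is a Lipschitz or one-sided Lipschitz constant of the coefficients. Accordingly, $LT$ is assumed to be bounded in $d$. The assumption says that neighboring trajectories separate by at most a bounded factor. It fails for chaotic systems over long times and for discontinuous feedback controls. It also fails for general drifts given by ANNs of polynomial size, whose Lipschitz constants can be exponentially large.

In this article we show that the assumption is unnecessary if the noise is non-degenerate. Our main result is Theorem~\ref{thm:main} in Subsection~\ref{sub:main} below, in which the drift is merely measurable. The following consequence is easier to state.

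\begin{theorem}\label{thm:intro}
Let $\ANNs=\bigcup_{L\in\N}\bigcup_{l_0,\dots,l_L\in\N}\prod_{k=1}^L(\R^{l_k\times l_{k-1}}\times\R^{l_k})$. For $\Phi=((A_1,B_1),\dots,(A_L,B_L))\in\ANNs$ let $\cP(\Phi)=\sum_{k=1}^Ll_k(l_{k-1}+1)$ and let $\cR(\Phi)\colon\R^{l_0}\to\R^{l_L}$ map $x_0$ to $A_Lx_{L-1}+B_L$, where $x_k=\max\{A_kx_{k-1}+B_k,0\}$ componentwise for $0<k<L$.

Let $\kappa\in[2,\infty)$, $p\in(0,\infty)$. For every $d\in\N$ let $K_d=\kappa d^\kappa$, $T_d\in(0,K_d]$, and let $b_d\colon\R^d\to\R^d$, $\sigma_d\colon\R^d\to\mathrm{GL}_d(\R)$, $g_d\colon\R^d\to\R$, $F_d\colon\R\to\R$ satisfy for all $x,y\in\R^d$, $v,w\in\R$ that
\begin{gather}
\|\sigma_d(x)\|+\|\sigma_d(x)^{-1}\|\le K_d,\qquad\|\sigma_d(x)-\sigma_d(y)\|\le K_d\|x-y\|,\label{eq:I1}\\
\|b_d(x)\|+|g_d(x)|\le K_d(1+\|x\|^\kappa),\qquad\langle x,b_d(x)\rangle\le K_d+\kappa\|x\|^2/T_d,\label{eq:I2}\\
|F_d(0)|\le K_d,\qquad\text{and}\qquad T_d|F_d(v)-F_d(w)|\le\kappa|v-w|.\label{eq:I3}
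\end{gather}
Assume that for all $d\in\N$, $\eps\in(0,1]$ there are $\fb,\fs,\fg\in\ANNs$ with $\cP(\fb)+\cP(\fs)+\cP(\fg)\le K_d\eps^{-\kappa}$ such that for all $x\in\R^d$ it holds that
\begin{equation}\label{eq:I4}
\|b_d(x)-\cR(\fb)(x)\|+\|\sigma_d(x)-\cR(\fs)(x)\|+|g_d(x)-\cR(\fg)(x)|\le\eps K_d(1+\|x\|^\kappa).
\end{equation}
For every $d\in\N$ let $u_d\colon[0,T_d]\times\R^d\to\R$ be a mild solution of
\begin{equation}\label{eq:PDE}
\tfrac{\partial}{\partial t}u_d=\tfrac12\operatorname{Trace}(\sigma_d\sigma_d^*\operatorname{Hess}_xu_d)+\langle b_d,\nabla_xu_d\rangle+F_d(u_d),\qquad u_d(0,\cdot)=g_d.
\end{equation}
Then there is $c\in\R$ such that for all $d\in\N$, $\eps\in(0,1]$ there is $\fu\in\ANNs$ with $\cP(\fu)\le cd^c\eps^{-c}$ and
\begin{equation}\label{eq:I5}
\sup_{[\eps,T_d]\times[-d,d]^d}|u_d-\cR(\fu)|+\bigg[\int_{[0,T_d]\times[0,1]^d}|u_d(y)-\cR(\fu)(y)|^p\,dy\bigg]^{1/p}\le\eps.
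\end{equation}
\end{theorem}

Theorem~\ref{thm:intro} is derived from Theorem~\ref{thm:main} in Subsection~\ref{sub:main}. We now explain the objects in it.

The set $\ANNs$ consists of all ANNs with rectifier activation, $\cP(\Phi)$ is the number of parameters of $\Phi$, and $\cR(\Phi)$ is the function it computes. We write $\|\cdot\|$ for the Euclidean norm of vectors and the Frobenius norm of matrices, we identify $\R^{d\times d}$ with $\R^{d^2}$, and a supremum over the empty set is $0$. A mild solution is a solution of the Feynman--Kac equation associated with \eqref{eq:PDE} (cf.\ Definition~\ref{def:mild} below). By It\^o's formula, every polynomially growing classical solution is a mild solution. So is the viscosity solution considered in \cite{HJS} (cf.\ \cite[Proposition~3.1]{HJS}).

Assumption \eqref{eq:I1} says that the noise is non-degenerate and Lipschitz continuous, with constants that may grow polynomially in $d$. Assumption \eqref{eq:I2} only limits growth and prevents trajectories from escaping too fast. Assumption \eqref{eq:I3} is the usual one on the nonlinearity. It is void in the linear case $F_d=0$, so that the time horizon may then grow polynomially in $d$. Assumption \eqref{eq:I4} is the approximability condition of \cite{HJS}.

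No Lipschitz constant, modulus of continuity, or monotonicity of $b_d$ or $g_d$ is assumed, and the weights of $\fb$, $\fs$, $\fg$ are unrestricted. Theorem~\ref{thm:intro} contains \cite[Theorem~1.1]{HJS} as the special case in which $\sigma_d=\sqrt2\,I$, $F_d=0$, $T_d$ is fixed, and $b_d$ has a Lipschitz constant independent of $d$.

The proof does not compare trajectories, which can be arbitrarily unstable here. It compares their laws in total variation distance. Markov kernels do not increase this distance, so local errors add up and are never amplified. The difficulty is to make the local errors small without any regularity of the drift, and with constants that are polynomial in $d$. We obtain a $C^{1,1/3}$-estimate for the transition semigroup (Proposition~\ref{prop:smooth}) and a Gaussian approximation of the transition probabilities (Lemma~\ref{lem:gauss}) with such constants. These yield the error bound for a randomized Euler scheme in Theorem~\ref{thm:euler}.

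Several ideas are taken from earlier work. For additive noise and Lipschitz continuous drift, polynomial total variation bounds follow from Girsanov's theorem (cf.\ Dalalyan~\cite{Dal} and Chen et al.~\cite{CCLLSZ}), but they depend on the Lipschitz constant. Convergence rates for Euler schemes with measurable drift are due, e.g., to Bencheikh \& Jourdain~\cite{BJ} and Dareiotis, Gerencs\'er, \& L\^e~\cite{DGL}, where polynomial dependence of the constants on the dimension and the data is not addressed. Evaluating the drift at a random intermediate point is familiar from Shen \& Lee~\cite{SL}. The freezing argument in Lemma~\ref{lem:gauss} adapts a method of Fournier \& Printems~\cite{FP} and Debussche \& Romito~\cite{DR}. We treat the nonlinearity by the multilevel Picard method of Hutzenthaler et al.~\cite{HJKNW}, and we remove randomness by a Vapnik--Chervonenkis argument as in Cucker et al.~\cite{CKKLW}.

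Here are two families of equations to which the results cited above do not apply.

\begin{example}
\begin{enumerate}[(i)]
\item Let $\cR(\fb_d)\colon\R^d\to[-1,1]^d$ and $\cR(\fg_d)\colon\R^d\to[-1,1]$ be given by any ANNs of polynomial size. Then Theorem~\ref{thm:intro} applies with $b_d=\cR(\fb_d)$, $g_d=\cR(\fg_d)$, $\sigma_d=I$, $F_d=0$, and $T_d=d$. In the language of control, the value function of every ANN feedback policy is approximated by ANNs of polynomial size. Corollary~\ref{cor:disc} below covers discontinuous limits of such drifts, such as the rank-based drift with components $\frac1d\sum_j\operatorname{sgn}(x_j-x_i)$.
\item The Lorenz~96 system, a standard model of high-dimensional chaos, has the drift
\[
(b_d(x))_i=(x_{i+1}-x_{i-2})x_{i-1}-x_i+8
\]
with cyclic indices. It is quadratic and satisfies $\langle x,b_d(x)\rangle=-\|x\|^2+8\sum_ix_i\le16d$. Assumption \eqref{eq:I4} follows from $4vw=(v+w)^2-(v-w)^2$ and piecewise linear interpolation of the square on $[-1/\eps,1/\eps]$. Thus Theorem~\ref{thm:intro} applies with $g_d(x)=x_1$, $F_d=0$, the small noise $\sigma_d=d^{-1}I$, and the long horizon $T_d=d$.
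\end{enumerate}
\end{example}

Neither part of \eqref{eq:I1} can be dropped. If the noise vanishes in four coordinates, then exponentially many parameters may be needed (Proposition~\ref{prop:lower1}). In particular, the degenerate equations allowed in the main theorem of \cite{HJS} do require an additional hypothesis, such as the Lipschitz bound imposed there. If $\sigma_d$ is as rough as we allow $b_d$ to be, then ANNs of polynomial size with at most exponentially large weights fail unless $\mathsf{NP}\subseteq\mathsf{P/poly}$ (Proposition~\ref{prop:lower2}). Like \cite{HJS}, we prove the existence of ANNs and make no claim about training. Our exponents are large and have not been optimized.

The article is organized as follows. Section~\ref{sec:SDE} contains the total variation estimates for SDEs. Section~\ref{sec:PDE} treats the stability and the Monte Carlo approximation of mild solutions. Section~\ref{sec:ANN} combines these results to construct the ANNs, and Section~\ref{sec:lower} contains the two lower bounds.

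\section{Total variation approximations for stochastic differential equations (SDEs)}\label{sec:SDE}

The goal of this section is Theorem~\ref{thm:euler}, an error bound for a randomized Euler scheme with measurable drift. Its proof uses Lemma~\ref{lem:gauss} and Proposition~\ref{prop:smooth}, which in turn rest on the elementary Lemmas~\ref{lem:girsanov} and~\ref{lem:freeze}.

\subsection{A priori bounds for solutions of SDEs}

\begin{setting}\label{set}
Let $d\in\N$, $K\in[\max\{2,d\},\infty)$, and let $\sigma\colon\R^d\to\mathrm{GL}_d(\R)$ satisfy for all $x,y\in\R^d$ that $\|\sigma(x)\|\le K$, $\|\sigma(x)^{-1}\|\le K$, and $\|\sigma(x)-\sigma(y)\|\le K\|x-y\|$.
\end{setting}

We write $A\lesssim B$ if $A\le K^CB$ for an absolute constant $C$. From Section~\ref{sec:PDE} on, $C$ may depend on $\kappa$. Constant factors and powers of $d$ are absorbed by this notation. We denote the supremum norm by $\|\cdot\|_\infty$, the $L^2(\P)$-norm by $\|\cdot\|_2$, the Lipschitz constant by $\Lip$, and the $\frac13$-H\"older seminorm by $[\cdot]_{1/3}$. We put
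\[
D_a^2v(x)=v(x+a)-2v(x)+v(x-a)\qquad\text{and}\qquad\TV(\mu,\nu)=\sup\nolimits_A|\mu(A)-\nu(A)|.
\]
Recall that $2\TV(\mu,\nu)$ is the supremum of $|\int\varphi\,d(\mu-\nu)|$ over all Borel, or equivalently all Lipschitz continuous, $\varphi$ with $\|\varphi\|_\infty\le1$.

In Setting~\ref{set}, for every locally bounded Borel function $b\colon\R^d\to\R^d$ the SDE
\begin{equation}\label{eq:SDE}
dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t,\qquad X_0=x,
\end{equation}
has a weak solution up to an explosion time, it is unique in law, and the solutions form a measurable Markov family (cf.\ \cite[Chapters~7 and~10]{SV}). We call $b$ \emph{admissible} if there is no explosion. Bounded $b$ are admissible. We write $P^b_t(x,\cdot)$ for the law of $X_t$ and $P_t^b\varphi(x)=\E[\varphi(X_t)]$, and we omit $b$ when it is clear. We also use the Gaussian operators
\[
G_s^y\varphi(x)=\E[\varphi(x+\sigma(y)W_s)].
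\]

\begin{lemma}\label{lem:girsanov}
Assume Setting~\ref{set}, let $b$ be admissible, let $\beta\colon\R^d\to\R^d$ be bounded and Lipschitz continuous, and let $\vartheta=\|\sigma^{-1}(b-\beta)\|^2$. Then it holds for all $t\ge0$, $x\in\R^d$, and bounded Borel $\varphi$ that
\[
|P_t^b\varphi(x)-P_t^\beta\varphi(x)|\le\|\varphi\|_\infty\Big[\int_0^tP_s^b\vartheta(x)\,ds\Big]^{1/2}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:girsanov}]
Let $X$ solve \eqref{eq:SDE}, let $\tau_j$ be its exit time from the ball of radius $j$, and let
\[
W^j_s=W_s+\int_0^{s\wedge\tau_j}(\sigma^{-1}(b-\beta))(X_r)\,dr.
\]
The solution $X^j$ of $dX^j=\beta(X^j)\,ds+\sigma(X^j)\,dW^j$, $X_0^j=x$, equals $X$ up to time $\tau_j$. By Girsanov's theorem, $W^j$ is a Brownian motion on $[0,t]$ under an equivalent measure $\mathbb Q$, and the relative entropy of $\P$ with respect to $\mathbb Q$ is $\frac12\E\int_0^{t\wedge\tau_j}\vartheta(X_s)\,ds$. Under $\mathbb Q$ the law of $X_t^j$ is $P_t^\beta(x,\cdot)$. Pinsker's inequality gives the claim with $\E[\varphi(X_t^j)]$ in place of $P_t^b\varphi(x)$. Letting $j\to\infty$ completes the proof.
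\end{proof}

\begin{lemma}\label{lem:freeze}
Assume Setting~\ref{set}, let $b$ be Borel with $\|b\|_\infty\le K$, let $s\in(0,1]$, $x,y,a\in\R^d$, and let $X$ solve \eqref{eq:SDE}. Then
\begin{enumerate}[(i)]
\item it holds for bounded Borel $\varphi$ that $\Lip(G_s^y\varphi)\le Ks^{-1/2}\|\varphi\|_\infty$,
\item it holds for bounded Lipschitz continuous $\psi$ that $\|D_a^2G_s^y\psi\|_\infty\le Ks^{-1/2}\Lip(\psi)\|a\|^2$, and
\item it holds that $\|X_s-x\|_2\le2K\sqrt s$ and $\|X_s-x-\sigma(y)W_s\|_2\le3K^2s+K\sqrt s\,\|x-y\|$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:freeze}]
The derivative of $G_s^y\varphi$ at $x$ in a direction $e$ is $s^{-1}\E[\varphi(x+\sigma(y)W_s)\langle\sigma(y)^{-1}e,W_s\rangle]$. This gives (i). Applying (i) to $\psi(\cdot+a)-\psi$ gives (ii). It\^o's isometry shows first that $\|X_s-x\|_2\le Ks+K\sqrt s$ and then that
\[
\|X_s-x-\sigma(y)W_s\|_2\le Ks+K\Big[\int_0^s\|X_r-y\|_2^2\,dr\Big]^{1/2}\le Ks+K\sqrt s\,\big(2K\sqrt s+\|x-y\|\big).
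\]
This establishes (iii).
\end{proof}

\subsection{Gaussian approximations over short time intervals}

\begin{lemma}\label{lem:gauss}
Assume Setting~\ref{set} and let $b$ be Borel with $\|b\|_\infty\le K$. Then $P_t(x,\cdot)$ is absolutely continuous for all $t>0$, $x\in\R^d$, and it holds for all $s\in(0,1]$, $x\in\R^d$, and bounded Borel $\varphi$ that
\[
|P_s\varphi(x)-G_s^x\varphi(x)|\lesssim s^{1/4}\|\varphi\|_\infty.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:gauss}]
We may assume that $\varphi$ is continuous with $\|\varphi\|_\infty\le1$. Let $H_\eta$ be the convolution with the normal distribution $N(0,\eta^2I)$. Then $\Lip(H_\eta\varphi)\le1/\eta$, and $\|H_\eta\psi-\psi\|_\infty\le\eta\sqrt d\,\Lip(\psi)$ for every $\psi$.

Let $\eta\in(0,s^{3/4}]$, $r=\eta^{4/3}\le s$, and $\psi=H_{\eta/2}\varphi-H_\eta\varphi$. Convolutions commute, so $G_r^z\psi=(H_{\eta/2}-H_\eta)G_r^z\varphi$. Lemma~\ref{lem:freeze} hence shows for all $z\in\R^d$ that
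\[
|P_r\psi(z)|\le|G_r^z\psi(z)|+3K^2r\Lip(\psi)\lesssim\eta r^{-1/2}+r\eta^{-1}=2\eta^{1/3}.
\]
Since $P_s=P_{s-r}P_r$, we obtain $\|P_s\psi\|_\infty\lesssim\eta^{1/3}$. Summing this over $\eta,\eta/2,\eta/4,\dots$ yields
\begin{equation}\label{eq:besov}
\|P_s(\varphi-H_\eta\varphi)\|_\infty\lesssim\eta^{1/3}\qquad\text{for all }\eta\in(0,s^{3/4}].
\end{equation}
Thus $P_s(x,\cdot)$ is the limit in total variation of its Gaussian mollifications, and it is absolutely continuous. The semigroup property extends this to all positive times. Finally, for $\eta=s^{3/4}$, \eqref{eq:besov} and Lemma~\ref{lem:freeze} give
\begin{align*}
|P_s\varphi(x)-G_s^x\varphi(x)|&\le|P_s(\varphi-H_\eta\varphi)(x)|+|(P_s-G_s^x)H_\eta\varphi(x)|+|(H_\eta-I)G_s^x\varphi(x)|\\
&\lesssim\eta^{1/3}+s\eta^{-1}+\eta s^{-1/2}=3s^{1/4}.\qedhere
\end{align*}
\end{proof}

\subsection{Regularity estimates for transition semigroups}

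The next lemma is a standard fact about second differences. We include the proof to show that its constants do not depend on $d$.

\begin{lemma}\label{lem:zyg}
Let $v\colon\R^d\to\R$ be bounded and Lipschitz continuous and let $M\ge0$, $r>0$.
\begin{enumerate}[(i)]
\item If $\|D_a^2v\|_\infty\le M\|a\|^{4/3}$ whenever $\|a\|\le r$, then $\Lip(v)\le2\|v\|_\infty/r+2Mr^{1/3}$.
\item If $\|D_a^2v\|_\infty\le M\|a\|^{4/3}$ for all $a\in\R^d$, then $v\in C^1$ and $[\nabla v]_{1/3}\le6M$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:zyg}]
Let $e$ be a unit vector and $q_\varrho(x)=(v(x+\varrho e)-v(x))/\varrho$. For $\varrho\le r$ we have $|q_\varrho-q_{\varrho/2}|\le2^{-4/3}M\varrho^{1/3}$. Summing over dyadic scales shows that
\[
|q_\varrho(x)-\langle\nabla v(x),e\rangle|\le2M\varrho^{1/3}
\]
at every point $x$ of differentiability, hence almost everywhere. The choice $\varrho=r$ proves (i).

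For (ii), let $x\ne y$ be points of differentiability, $\varrho=\|x-y\|$, $z=(x+y+\varrho e)/2$, and $a_\pm=(x-y\pm\varrho e)/2$. Then $\varrho(q_\varrho(x)-q_\varrho(y))=D^2_{a_+}v(z)-D^2_{a_-}v(z)$, which is at most $2M\varrho^{4/3}$ in absolute value. Hence $\|\nabla v(x)-\nabla v(y)\|\le6M\varrho^{1/3}$. So $\nabla v$ agrees almost everywhere with a H\"older continuous function, and (ii) follows.
\end{proof}

\begin{prop}\label{prop:smooth}
Assume Setting~\ref{set}, let $b$ be Borel with $\|b\|_\infty\le K$, let $t>0$, $s\in(0,1]$, $\bar t=\min\{t,1\}$, and let $\varphi$ be Borel with $\|\varphi\|_\infty\le1$. Then $P_t\varphi\in C^1$ and
\[
\Lip(P_t\varphi)\lesssim\bar t^{\,-1},\qquad[\nabla P_t\varphi]_{1/3}\lesssim\bar t^{\,-2},\qquad\|P_{t+s}\varphi-P_t\varphi\|_\infty\lesssim s^{1/4}\,\bar t^{\,-1/2}.
\]
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:smooth}]
By the semigroup property we may assume that $t\le1$. Let $\psi$ be bounded and Lipschitz continuous, $0<\|a\|\le1$, and $r=\|a\|^{4/3}$. We compare $P_r\psi$ with $G_r^x\psi$ at the three points $x$ and $x\pm a$. Lemma~\ref{lem:freeze} gives
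\[
|D_a^2P_r\psi(x)|\le\Lip(\psi)\big(Kr^{-1/2}\|a\|^2+12K^2r+2K\sqrt r\,\|a\|\big)\le15K^2\Lip(\psi)\|a\|^{4/3}.
\]
Let $\Lambda=\sup_{0<t\le1}t\Lip(P_t\varphi)$. If $\|a\|\le t/2$, then $r\le t/2$, and the choice $\psi=P_{t-r}\varphi$ yields
\begin{equation}\label{eq:second}
\|D_a^2P_t\varphi\|_\infty\le30K^2\Lambda\,t^{-1}\|a\|^{4/3}.
\end{equation}

Suppose first that $b$ and $\varphi$ are Lipschitz continuous. Then $\Lambda<\infty$ by Gronwall's inequality, and we use only this qualitative fact. Let $c_0=(120K^2)^{-3}$. Lemma~\ref{lem:zyg}(i) with radius $c_0t$ and \eqref{eq:second} show that
\[
t\Lip(P_t\varphi)\le2/c_0+60K^2c_0^{1/3}\Lambda=2/c_0+\Lambda/2.
\]
Hence $\Lambda\le4/c_0$. This is a bound on $\TV(P_t(x,\cdot),P_t(y,\cdot))$, so it extends to Borel $\varphi$.

For Borel $b$, the Gaussian mollifications $b_k$ of $b$ are Lipschitz continuous, are bounded by $K$, and converge to $b$ almost everywhere. Lemma~\ref{lem:girsanov} and the absolute continuity in Lemma~\ref{lem:gauss} imply that $P_t^{b_k}\varphi\to P_t^b\varphi$ pointwise. Therefore $\Lambda\le4/c_0$ holds in general, which is the first claim.

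Now \eqref{eq:second}, together with the trivial bound $\|D_a^2P_t\varphi\|_\infty\le4$ for $\|a\|>t/2$, shows that $\|D_a^2P_t\varphi\|_\infty\lesssim t^{-2}\|a\|^{4/3}$ for all $a$. Lemma~\ref{lem:zyg}(ii) gives the second claim. Finally, Lemma~\ref{lem:freeze}(iii) yields $\|(P_s-I)P_t\varphi\|_\infty\lesssim\min\{1,\sqrt s/t\}\le s^{1/4}t^{-1/2}$.
\end{proof}

\subsection{Error estimates for randomized Euler approximations}

\begin{theorem}\label{thm:euler}
Assume Setting~\ref{set}, let $b$ be Borel with $\|b\|_\infty\le K$, and let $x\in\R^d$, $t\in[0,K]$, $n\in\N$, $r=\min\{t,n^{-2/27}\}$, $h=(t-r)/n$. Let $Z_j,Z_j'$ be standard normal in $\R^d$ and $U_j$ uniform on $[0,1]$, all independent. Let $Y_0=x$ and
\begin{equation}\label{eq:scheme}
\begin{split}
Y_{j+1}&=Y_j+\sqrt h\,\sigma(Y_j)Z_j+h\,b\big(Y_j+\sqrt{U_jh}\,\sigma(Y_j)Z_j'\big)\qquad(0\le j<n),\\
Y&=Y_n+\sqrt r\,\sigma(Y_n)Z_n.
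\end{split}
\end{equation}
Then $\TV(\operatorname{Law}(Y),P_t(x,\cdot))\lesssim n^{-1/54}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:euler}]
If $h=0$, the claim follows from Lemma~\ref{lem:gauss}, and if $n<K$, it is trivial. So let $h\in(0,1]$ and $r=n^{-2/27}$. Let $Q$ be the transition operator of the chain $(Y_j)$.

We first estimate the error of one step. Let $v\in C^1$ be bounded with bounded, $\frac13$-H\"older continuous gradient, let $y\in\R^d$, and let $X$ solve \eqref{eq:SDE} with $X_0=y$. Put
\[
A=\sigma(y)W_h,\qquad\rho=X_h-y-A,\qquad\bar\rho=h\,b\big(y+\sqrt{U_0h}\,\sigma(y)Z_0'\big),
\]
with $(U_0,Z_0')$ independent of $W$. Then $P_hv(y)=\E[v(y+A+\rho)]$ and $Qv(y)=\E[v(y+A+\bar\rho)]$. Moreover, $\|A\|_2\lesssim\sqrt h$ and $\|\rho\|_2+\|\bar\rho\|_2\lesssim h$ by Lemma~\ref{lem:freeze}(iii). We have
\[
|v(y+A+\rho)-v(y+A)-\langle\nabla v(y),\rho\rangle|\le[\nabla v]_{1/3}(\|A\|+\|\rho\|)^{1/3}\|\rho\|,
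\]
and the same holds for $\bar\rho$. By the Cauchy--Schwarz inequality both remainders have expectation $\lesssim[\nabla v]_{1/3}h^{7/6}$. For the linear terms, Lemma~\ref{lem:gauss} applied to the components of $b$ shows that
\[
\|\E[\rho]-\E[\bar\rho]\|=\Big\|\int_0^h\big(P_sb(y)-G_s^yb(y)\big)\,ds\Big\|\lesssim h^{5/4}.
\]
This is where the random evaluation point in \eqref{eq:scheme} replaces the continuity of $b$. We conclude that
\begin{equation}\label{eq:onestep}
\|P_hv-Qv\|_\infty\lesssim h^{7/6}\big(\Lip(v)+[\nabla v]_{1/3}\big).
\end{equation}

Now let $\varphi$ be Borel with $\|\varphi\|_\infty\le1$ and let $\psi(y)=G_r^y\varphi(y)$. Then $\E[\varphi(Y)]=Q^n\psi(x)$ and
\[
P_t\varphi-Q^n\psi=Q^n(P_r\varphi-\psi)+\sum_{j=0}^{n-1}Q^{n-1-j}(P_h-Q)P_{r+jh}\varphi.
\]
The operator $Q$ does not increase the supremum norm. Lemma~\ref{lem:gauss}, \eqref{eq:onestep}, Proposition~\ref{prop:smooth}, and $h\le K/n$ therefore give
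\[
\|P_t\varphi-Q^n\psi\|_\infty\lesssim r^{1/4}+nh^{7/6}r^{-2}\lesssim r^{1/4}+n^{-1/6}r^{-2}=2n^{-1/54}.\qedhere
\]
\end{proof}

\section{Monte Carlo approximations for partial differential equations (PDEs)}\label{sec:PDE}

In this section we show in Lemma~\ref{lem:stab} how mild solutions depend on their data. In Proposition~\ref{prop:mlp} we bound the error of multilevel Picard approximations that use exact samples of the transition probabilities. In Section~\ref{sec:ANN} these samples will be replaced by those of Theorem~\ref{thm:euler}.

\subsection{Mild solutions and their stability}

\begin{definition}[Mild solutions]\label{def:mild}
Assume Setting~\ref{set}, let $T>0$, let $b$ be admissible, let $g\colon\R^d\to\R$ be Borel, and let $F\colon\R\to\R$ be Lipschitz continuous. A Borel function $u\colon[0,T]\times\R^d\to\R$ is a \emph{mild solution} for $(b,g,F)$ if for all $(t,x)$ it holds that $P_t^b|g|(x)+\int_0^tP_s^b[|u(t-s,\cdot)|](x)\,ds<\infty$ and
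\[
u(t,x)=P_t^bg(x)+\int_0^tP_s^b[F(u(t-s,\cdot))](x)\,ds.
\]
\end{definition}

If $T\Lip(F)\le\kappa$ and $\|g\|_\infty+T|F(0)|\le\Gamma$, then Banach's fixed point theorem gives a unique bounded mild solution $u$, and Gronwall's inequality gives
\begin{equation}\label{eq:bound}
\|u\|_\infty\le e^\kappa\Gamma\qquad\text{and}\qquad\|g\|_\infty+T\|F\circ u\|_\infty\le(1+\kappa e^\kappa)\Gamma.
\end{equation}

\begin{lemma}\label{lem:stab}
Assume Setting~\ref{set} and let $u$ be a mild solution for $(b,g,F)$, where $T\Lip(F)\le\kappa$. Let $\beta$ be bounded and Lipschitz continuous, let $\gamma$ be bounded and Borel, let $v$ be a bounded mild solution for $(\beta,\gamma,\tilde F)$, and let $\vartheta=\|\sigma^{-1}(b-\beta)\|^2$. Then it holds for all $t\in[0,T]$, $x\in\R^d$ that $|u(t,x)-v(t,x)|\le e^\kappa\mathcal E$, where
\[
\mathcal E=P_t^b|g-\gamma|(x)+T\|(F-\tilde F)\circ v\|_\infty+\big(\|\gamma\|_\infty+T\|\tilde F\circ v\|_\infty\big)\Big[\int_0^TP_s^b\vartheta(x)\,ds\Big]^{1/2}.
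\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:stab}]
Let $w=|u-v|$. Subtract the two equations at a point $(t',y)$, and use Lemma~\ref{lem:girsanov} to replace $P^\beta$ by $P^b$ in the equation for $v$. This gives
\begin{multline*}
w(t',y)\le P^b_{t'}|g-\gamma|(y)+T\|(F-\tilde F)\circ v\|_\infty+\Lip(F)\int_0^{t'}P_s^b[w(t'-s,\cdot)](y)\,ds\\
+\big(\|\gamma\|_\infty+T\|\tilde F\circ v\|_\infty\big)\Big[\int_0^{t'}P_s^b\vartheta(y)\,ds\Big]^{1/2}.
\end{multline*}
Take $t'=t-r$ and integrate in $y$ against $P_r^b(x,\cdot)$. By the semigroup property and Jensen's inequality, the integrable function $e(r)=P_r^b[w(t-r,\cdot)](x)$ satisfies $e(r)\le\mathcal E+\Lip(F)\int_r^te(s)\,ds$ on $[0,t]$. Gronwall's inequality yields $e(0)\le e^\kappa\mathcal E$.
\end{proof}

\begin{lemma}\label{lem:time}
Assume Setting~\ref{set} and let $\eps\in(0,1]$, $T\in[\eps,K]$. Let $v$ be the bounded mild solution for $(\beta,\gamma,F)$, where $\|\beta\|_\infty\le K$, $\|\gamma\|_\infty+T|F(0)|\le K$, and $T\Lip(F)\le\kappa$. Then $v(t,\cdot)$ is continuous for $t>0$, and it holds for $s\in(0,1]$ and $\eps\le t\le T-s$ that $\|v(t+s,\cdot)-v(t,\cdot)\|_\infty\lesssim s^{1/4}/\eps$.
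\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:time}]
Write $v(t,\cdot)=P_t\gamma+\int_0^tP_{t-\tau}[F(v(\tau,\cdot))]\,d\tau$. Proposition~\ref{prop:smooth} and dominated convergence give the continuity. By \eqref{eq:bound} we have $\|F\circ v\|_\infty\lesssim1/\eps$. The last estimate in Proposition~\ref{prop:smooth} hence bounds the increment, up to a power of $K$, by
\[
s^{1/4}\eps^{-1/2}+\eps^{-1}s^{1/4}\int_0^t\min\{t-\tau,1\}^{-1/2}\,d\tau+\eps^{-1}s\lesssim s^{1/4}/\eps.\qedhere
\]
\end{proof}

\subsection{Error estimates for multilevel Picard approximations}

The following is a version of the method of \cite{HJKNW} with a fixed branching number. Its proof uses no property of the drift.

\begin{prop}\label{prop:mlp}
Assume Setting~\ref{set} and let $\kappa\ge1$. Let $v$ be the bounded mild solution for $(\beta,\gamma,F)$, where $\|\gamma\|_\infty+T|F(0)|\le\Gamma$ and $T\Lip(F)\le\kappa$. Define random variables by $V_0(t,x)=0$ and, for $m\in\N$,
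\begin{multline*}
V_m(t,x)=tF(0)+\frac1{4^m}\sum_{i=1}^{4^m}\gamma(\xi_i)\\
+\sum_{l=1}^{m-1}\frac{t}{4^{m-l}}\sum_{i=1}^{4^{m-l}}\big[F(V_l(\tau_{l,i},\xi_{l,i}))-F(V_{l-1}(\tau_{l,i},\xi_{l,i}))\big].
\end{multline*}
Here $\xi_i$ has law $P^\beta_t(x,\cdot)$, $\tau_{l,i}$ is uniform on $[0,t]$, and $\xi_{l,i}$ has conditional law $P^\beta_{t-\tau_{l,i}}(x,\cdot)$. The $\xi_i$ and the pairs $(\tau_{l,i},\xi_{l,i})$ are independent, and each recursive call uses fresh independent randomness. Then $V_m(t,x)$ uses at most $20^m$ samples $\xi$ in total, and
\[
\|V_m(t,x)-v(t,x)\|_2\le3e^{\kappa+50\kappa^2}\,\Gamma\,(3/4)^m.
\]
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:mlp}]
Let $\omega=50\kappa^2$ and $e_m=\sup_{t,x}e^{-\omega t/T}\|V_m(t,x)-v(t,x)\|_2$. For a pair $(\tau,\xi)$ as above we have
\begin{equation}\label{eq:mlp}
t\,\|F(V_l(\tau,\xi))-F(v(\tau,\xi))\|_2\le\Lip(F)\,e_l\Big[t\int_0^te^{2\omega s/T}\,ds\Big]^{1/2}\le\tfrac1{10}e^{\omega t/T}e_l.
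\end{equation}
The expectations in the definition of $V_m$ telescope, so that
\[
\E[V_m(t,x)]-v(t,x)=t\,\E[F(V_{m-1}(\tau,\xi))-F(v(\tau,\xi))].
\]
We bound this bias, and the standard deviation of each average of independent terms, by \eqref{eq:mlp}. This gives
\[
e_m\le2^{-m}\Gamma+\tfrac1{10}\Big[e_{m-1}+\sum_{l=1}^{m-1}2^{l-m}(e_l+e_{l-1})\Big].
\]
Let $B=3e^\kappa\Gamma$. By \eqref{eq:bound}, $e_0\le B$. If $e_l\le B(3/4)^l$ for all $l<m$, then
\[
e_m\le B(3/4)^m\Big[\tfrac13+\tfrac1{10}\Big(\tfrac43+\tfrac73\sum_{j\ge1}(2/3)^j\Big)\Big]\le B(3/4)^m.
\]
This proves the error bound. The number $c_m$ of samples satisfies $c_0=0$ and
\[
c_m=4^m+\sum_{l=1}^{m-1}4^{m-l}(1+c_l+c_{l-1}).
\]
By induction, $c_m\le4^m+3\cdot20^m\sum_{j\ge1}5^{-j}\le20^m$.
\end{proof}

\section{Deep artificial neural network (ANN) approximations for PDEs}\label{sec:ANN}

In this section we prove the main result, Theorem~\ref{thm:main}, and deduce Theorem~\ref{thm:intro} from it. Proposition~\ref{prop:sampler} realizes the scheme of Theorem~\ref{thm:euler} by a random ANN. Lemma~\ref{lem:vc} turns random ANNs that are accurate at each single point into one ANN that is accurate at all points.

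\subsection{ANNs and circuits}

We use $\ANNs$, $\cP$, and $\cR$ from Theorem~\ref{thm:intro}. As we only need polynomial bounds, it is convenient to count neurons rather than parameters.

\begin{definition}[Circuits]
A \emph{circuit with $s$ gates} is a function $\R^k\to\R^l$ of the form $x\mapsto\ell(x,r_1,\dots,r_s)$, where $r_j=\max\{\ell_j(x,r_1,\dots,r_{j-1}),0\}$ and $\ell,\ell_1,\dots,\ell_s$ are affine. Its \emph{weights} are the coefficients of these affine maps.
\end{definition}

Gate counts add under composition and under affine combinations. The maximum and the minimum of two numbers together cost one gate. A continuous piecewise affine function on $\R$ with $s$ breakpoints costs $s$ gates. In particular, the componentwise truncation $\chi_R$ of a vector to $[-R,R]$ costs two gates per component. We note that $\|z-\chi_R(z)\|\le\|z\|^2/R$.

\begin{lemma}\label{lem:circuit}
For every $\Phi\in\ANNs$ the function $\cR(\Phi)$ is a circuit with at most $\cP(\Phi)$ gates. Every circuit $\R^k\to\R^l$ with $s$ gates equals $\cR(\Phi)$ for some $\Phi\in\ANNs$ with $\cP(\Phi)\le(2k+l+s+1)^3$.
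\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:circuit}]
For the first claim, use one gate per hidden neuron. For the second, let the $j$-th hidden layer consist of $\max\{x,0\}$, $\max\{-x,0\}$, and $r_1,\dots,r_j$. These $2k+j$ values are nonnegative, so they pass unchanged to the next layer. The number of parameters is at most $s(2k+s)^2+l(2k+s+1)$.
\end{proof}

\subsection{From random to uniform approximations}

The ANNs we construct obey no useful Lipschitz bound, so a covering argument is not available. We use two published results instead.
\begin{enumerate}[(A)]
\item Suppose that a family of sets is indexed by $k$ real parameters and that membership can be decided from the point and the parameters with at most $N$ arithmetic operations and comparisons. Then its Vapnik--Chervonenkis (VC) dimension is $O(kN)$ (Goldberg \& Jerrum~\cite[Theorem~2.3]{GJ}).
\item For a countable family of measurable sets of VC dimension at most $\mathfrak d\in\N$ and a probability measure, there are an odd $m=O(\mathfrak d^2)$ and $m$ points whose empirical measure differs from the given measure by at most $\frac14$ on every set of the family (a consequence of the uniform law of large numbers of Vapnik \& Chervonenkis~\cite{VC}).
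\end{enumerate}

\begin{lemma}\label{lem:vc}
There is an absolute constant $C$ with the following property. Let $D\subseteq\R^d$ be countable, let $f\colon D\to\R$, $\eps>0$, and let $\Psi\colon\R^d\to\R$ be a circuit with $s$ gates and random weights such that $\P(|\Psi(x)-f(x)|>\eps)\le\frac18$ for all $x\in D$. Then there is a deterministic circuit $\bar\Psi$ with at most $(2d+s)^C$ gates and $\sup_D|\bar\Psi-f|\le\eps$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:vc}]
Write $\Psi_w$ for the circuit with weight vector $w$. The sets $\{w\colon|\Psi_w(x)-y|>\delta\}$ are indexed by $(x,y,\delta)\in\R^{d+2}$, and membership is decided with $O((d+s)^2)$ operations. By (A), their VC dimension is $O((d+s)^3)$. Apply (B) to the law of the weights and the sets with $x\in D$, $y=f(x)$, $\delta=\eps$. We obtain $w_1,\dots,w_m$ with $m=O((d+s)^6)$ such that, for every $x\in D$, at most $\frac38m$ of the numbers $\Psi_{w_i}(x)$ differ from $f(x)$ by more than $\eps$. Let $\bar\Psi$ be their median. Sorting $m$ numbers takes at most $m^2$ gates, so $\bar\Psi$ has at most $ms+m^2$ gates.
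\end{proof}

\subsection{Deep ANN approximations for randomized Euler approximations}

\begin{prop}\label{prop:sampler}
Assume Setting~\ref{set} and let $\eta\in(0,1]$, $t\in[0,K]$, $n\in\N$. Let $\beta$ and $\hat\sigma$ be circuits with at most $s$ gates each such that $\|\beta\|_\infty\le K$ and $\|\hat\sigma(y)-\sigma(y)\|\le\eta$ for $\|y\|\le1/\eta$. Let $\hat Y(x)$ be the output of \eqref{eq:scheme} with $(b,\sigma)$ replaced by $(\beta,\hat\sigma)$. Then $x\mapsto\hat Y(x)$ is a circuit with random weights and at most $2(n+1)s$ gates, and
\[
\TV\big(\operatorname{Law}(\hat Y(x)),P_t^\beta(x,\cdot)\big)\lesssim n^{-1/54}+n\eta+\eta\|x\|.
\]
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:sampler}]
For fixed $Z_j$, $Z_j'$, $U_j$, each step evaluates $\hat\sigma$ and $\beta$ at most once and is otherwise affine. This gives the gate count.

For the error bound we may assume that $K\eta\le\frac12$. If $\|y\|\le1/\eta$, then the singular values $\lambda_i$ of $\sigma(y)^{-1}\hat\sigma(y)$ satisfy $|\lambda_i-1|\le K\eta$. The relative entropy of the law of $\hat\sigma(y)Z_0$ with respect to that of $\sigma(y)Z_0$ is
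\[
\tfrac12\sum\nolimits_i(\lambda_i^2-1-2\ln\lambda_i)\le\tfrac52dK^2\eta^2.
\]
By Pinsker's inequality, the steps from $y$ with $\hat\sigma$ and with $\sigma$ can be coupled to agree except with probability $\lesssim\eta$. The scheme $(Y_j)$ with coefficients $(\beta,\sigma)$ satisfies $\E[\max_j\|Y_j\|]\le\|x\|+Kt+2K\sqrt t$ by Doob's inequality. Hence it leaves the ball of radius $1/\eta$ with probability $\lesssim\eta(1+\|x\|)$. So the two outputs can be coupled to agree except with probability $\lesssim n\eta+\eta\|x\|$. Theorem~\ref{thm:euler} completes the proof.
\end{proof}

\subsection{Error and cost estimates for deep ANNs}\label{sub:main}

In the main result the drift has to be approximated only in mean square along the solution of the SDE.

\begin{theorem}\label{thm:main}
For every $\kappa\in[1,\infty)$ there is $c\in(0,\infty)$ with the following property. Assume Setting~\ref{set} and let $T\in(0,K]$, $\Gamma\in[1,K]$, $\eps\in(0,1]$. Let $u$ be a mild solution for $(b,g,F)$, where $b$ is admissible, $g$ is Borel, and $T\Lip(F)\le\kappa$. Let $\fb,\fg,\fs\in\ANNs$ be such that $\beta=\cR(\fb)$, $\gamma=\cR(\fg)$, and $\hat\sigma=\cR(\fs)$ satisfy
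\[
\|\beta\|_\infty\le K,\qquad\|\gamma\|_\infty+T|F(0)|\le\Gamma,\qquad\sup_{\|y\|\le(K/\eps)^c}\|\hat\sigma(y)-\sigma(y)\|\le(\eps/K)^c.
\]
Then there is $\fu\in\ANNs$ with
\[
\cP(\fu)\le\big(K\eps^{-1}[\cP(\fb)+\cP(\fg)+\cP(\fs)]\big)^c
\]
such that for all $t\in[\eps,T]$, $x\in[-K,K]^d$ it holds that
\begin{equation}\label{eq:main}
|u(t,x)-\cR(\fu)(t,x)|\le\eps+c\,P_t^b|g-\gamma|(x)+c\,\Gamma\Big[\int_0^TP_s^b\big[\|\sigma^{-1}(b-\beta)\|^2\big](x)\,ds\Big]^{1/2}.
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $T\ge\eps$. Throughout this proof let $B=e^\kappa\Gamma$. We call a quantity \emph{polynomial} if it is at most $(K/\eps)^C$ with $C$ depending only on $\kappa$.

\emph{Step 1: replacing the data.} Let $\tilde F$ be the piecewise affine interpolant of $F$ on a grid of $[-B,B]$ that contains $0$ and has mesh size at most $\eps/(2\kappa e^\kappa)$, extended by constants. It is a circuit with polynomially many gates. It satisfies $\tilde F(0)=F(0)$, $\Lip(\tilde F)\le\Lip(F)$, and $e^\kappa T|F-\tilde F|\le\eps/2$ on $[-B,B]$. Let $v$ be the bounded mild solution for $(\beta,\gamma,\tilde F)$. By \eqref{eq:bound}, $\|v\|_\infty\le B$. Lemma~\ref{lem:stab} and \eqref{eq:bound} bound $|u-v|$ by the right-hand side of \eqref{eq:main} with $\eps/2$ in place of $\eps$, provided that $c\ge e^\kappa(1+\kappa e^\kappa)$. It remains to approximate $v$ to accuracy $\eps/2$.

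\emph{Step 2: a random circuit for fixed $t\in[\eps,T]$.} By Proposition~\ref{prop:mlp} and Chebyshev's inequality there is $m\in\N$ such that $20^m$ is polynomial and
\[
\P\big(|V_m(t,x)-v(t,x)|>\eps/8\big)\le\tfrac1{16}\qquad\text{for all }x.
\]
In $V_m(t,x)$ we replace every exact sample by an independent copy of the approximation in Proposition~\ref{prop:sampler}, with parameters $n$ and $\eta$. We call the result $\hat V(x)$.

Let $x\in[-K,K]^d$ and condition on the random times. By the semigroup property, the starting point $y$ of each exact sample has law $P_r^\beta(x,\cdot)$ for some $r\in[0,T]$. Hence $\E\|y\|\le\|x\|+KT+K\sqrt T\lesssim1$. We couple the exact and the approximate samples one after the other, parents before children. Proposition~\ref{prop:sampler} shows that they all agree except with probability $\lesssim20^m(n^{-1/54}+n\eta)$. We choose first $n$ and then $1/\eta$, both polynomial, so that this probability is at most $\frac1{16}$. The hypothesis on $\hat\sigma$ permits this choice if $c$ is large. Therefore
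\[
\P\big(|\hat V(x)-v(t,x)|>\eps/8\big)\le\tfrac18\qquad\text{for all }x\in[-K,K]^d.
\]
Once all random variables are fixed, $\hat V$ is an affine combination of compositions of at most $20^m$ samplers, $20^m$ copies of $\gamma$, and $2\cdot20^m$ copies of $\tilde F$. It is thus a circuit with random weights. Its number of gates is at most a polynomial quantity times $\cP(\fb)+\cP(\fg)+\cP(\fs)$.

\emph{Step 3: uniformity in space.} Apply Lemma~\ref{lem:vc} to $\hat V$ and the rational points of $[-K,K]^d$. Since $v(t,\cdot)$ is continuous by Lemma~\ref{lem:time}, we obtain a deterministic circuit $v_t$ with $|v_t-v(t,\cdot)|\le\eps/8$ on $[-K,K]^d$.

\emph{Step 4: uniformity in time.} By Lemma~\ref{lem:time} there is $\Delta\in(0,\frac12]$ such that $1/\Delta$ is polynomial and $\|v(t,\cdot)-v(t',\cdot)\|_\infty\le\eps/8$ for all $t,t'\in[\eps,T]$ with $|t-t'|\le2\Delta$. Let $t_j=\eps+j\Delta$ run through the grid points in $[\eps,T]$, and let
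\[
w(t,x)=\max_j\Big[v_{t_j}(x)-\tfrac{3B}{\Delta}\max\{|t-t_j|-\Delta,0\}\Big].
\]
Fix $(t,x)\in[\eps,T]\times[-K,K]^d$. Some $j$ satisfies $|t-t_j|\le\Delta$, so $w(t,x)\ge v(t,x)-\eps/4$. The terms with $|t-t_j|\le2\Delta$ are at most $v(t,x)+\eps/4$. The other terms are at most $B+\eps/8-3B\le-B\le v(t,x)$. Hence $|w(t,x)-v(t,x)|\le\eps/4$.

The function $w$ is a circuit. By Steps 2 and 3, its number of gates is bounded by a power of $K\eps^{-1}[\cP(\fb)+\cP(\fg)+\cP(\fs)]$ that depends only on $\kappa$. Lemma~\ref{lem:circuit} converts it into the required ANN.
\end{proof}

\begin{cor}\label{cor:disc}
Let $\kappa$, $c$, $\sigma$, $T$, $\eps$, $F$, $\fs$ be as in Theorem~\ref{thm:main} and let $N\in\N$. Let $\fb_k,\fg_k\in\ANNs$, $k\in\N$, satisfy
\[
\cP(\fb_k)+\cP(\fg_k)\le N,\qquad\|\cR(\fb_k)\|_\infty\le K,\qquad\|\cR(\fg_k)\|_\infty+T|F(0)|\le K.
\]
Let $b$, $g$ be Borel functions, bounded by $K$, with $\cR(\fb_k)\to b$ and $\cR(\fg_k)\to g$ almost everywhere, and let $u$ be the bounded mild solution for $(b,g,F)$. Then there is $\fu\in\ANNs$ with $\cP(\fu)\le(K\eps^{-1}[N+\cP(\fs)])^c$ and $|u-\cR(\fu)|\le2\eps$ on $[\eps,T]\times[-K,K]^d$.
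\end{cor}

\begin{proof}[Proof of Corollary~\ref{cor:disc}]
The functions $\psi_k=|g-\cR(\fg_k)|+\|\sigma^{-1}(b-\cR(\fb_k))\|^2$ are uniformly bounded and tend to $0$ almost everywhere. By Lemma~\ref{lem:gauss}, $P_s^b\psi_k(x)\to0$ for all $s>0$, $x\in\R^d$. By Proposition~\ref{prop:smooth}, the convergence is uniform on compact subsets of $(0,\infty)\times\R^d$. So for large $k$ the last two terms in \eqref{eq:main}, with $\Gamma=K$, sum to at most $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
We drop the index $d$ and use $\lesssim$ with $K=K_d$. Let $q\in\N$ and $\mathcal V(x)=(2qK^3+\|x\|^2)^q$. By \eqref{eq:I1}, \eqref{eq:I2}, and $T\le K$, the generator of \eqref{eq:SDE} applied to $\mathcal V$ is at most
\[
q(2qK^3+\|x\|^2)^{q-1}\big(2K+2\kappa\|x\|^2/T+(2q-1)K^2\big)\le\tfrac{2q\kappa}{T}\mathcal V(x).
\]
Hence $b$ is admissible and $P_t^b\mathcal V\le e^{2q\kappa}\mathcal V$ for $t\le T$. Taking $q=\lceil2\kappa\rceil$ gives
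\begin{equation}\label{eq:moments}
P_t^b\big[(1+\|\cdot\|^\kappa)^4\big](x)\lesssim1\qquad\text{for all }t\in[0,T],\ x\in[-d,d]^d.
\end{equation}
Lemma~\ref{lem:stab} with $\beta=0$, $\gamma=0$, $\tilde F=0$, $v=0$ then shows that $B_0=\sup_{[0,T]\times[-d,d]^d}|u|$ satisfies $B_0\lesssim1$.

Let $\delta\in(0,1]$ and $R_1,R_2\ge1$. Let $\fb,\fg$ be as in \eqref{eq:I4} for the accuracy $1/R_2$, and put
\[
\gamma=\chi_{R_1}\circ\cR(\fg),\qquad\beta=\chi_{R_2}\circ\cR(\fb),\qquad\Gamma=R_1+K^2.
\]
By Lemma~\ref{lem:circuit}, $\beta$ and $\gamma$ are realizations of ANNs of size polynomial in $K$ and $R_2$. Moreover,
\[
|g-\gamma|\le\frac{|g|^2}{R_1}+\frac{K(1+\|\cdot\|^\kappa)}{R_2}\qquad\text{and}\qquad\|b-\beta\|\le\frac{\|b\|^2+K(1+\|\cdot\|^\kappa)}{R_2}.
\]
By \eqref{eq:I1}, \eqref{eq:I2}, and \eqref{eq:moments}, the last two terms in \eqref{eq:main} are $\lesssim1/R_1+R_1/R_2$ for $x\in[-d,d]^d$. We choose first $R_1$ and then $R_2$, both polynomial in $K/\delta$, so that their sum is at most $\delta$.

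Now apply Theorem~\ref{thm:main} with $\delta$ in place of $\eps$ and $\tilde K=\max\{K,\Gamma,\sqrt d\,R_2\}$ in place of $K$. For $\eta=(\delta/\tilde K)^c$, assumption \eqref{eq:I4} with accuracy $\eta/(K(1+\eta^{-\kappa}))$ supplies the ANN $\fs$. We truncate the output of the resulting ANN to $[-B_0,B_0]$. This gives $\fu\in\ANNs$ of size polynomial in $K/\delta$ whose error is at most $2\delta$ on $[\delta,T]\times[-d,d]^d$ and at most $2B_0$ on $[0,T]\times[-d,d]^d$. For $\delta\le\eps$, the left-hand side of \eqref{eq:I5} is therefore at most
\[
2\delta+\big[K(2\delta)^p+\delta(2B_0)^p\big]^{1/p}.
\]
The choice $\delta=(\eps/K)^C$, with $C$ large in terms of $\kappa$ and $p$, completes the proof.
\end{proof}

\section{Lower bounds for deep ANN approximations}\label{sec:lower}

In this section we show that neither the non-degeneracy nor the Lipschitz bound in \eqref{eq:I1} can be removed from Theorem~\ref{thm:intro}. In both examples $T=1$ and $F=0$, and $b$ and $\sigma$ are Lipschitz continuous with very large constants. So \eqref{eq:SDE} has a unique strong solution and $u(t,x)=\E[g(X_t)]$.

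\subsection{Degenerate diffusion coefficients}

The first bound is unconditional. It uses the counting of affine pieces from Telgarsky~\cite{Tel}.

\begin{prop}\label{prop:lower1}
Let $d\ge4$, $N\in\N$, $\sigma=\operatorname{diag}(0,0,0,0,1,\dots,1)$, and $g(x)=x_4$. Then there is a circuit $b\colon\R^d\to\R^d$ with $10$ gates and $\|b\|_\infty\le2$ such that every $\fu\in\ANNs$ with $\sup_{x\in[0,1]^d}|u(1,x)-\cR(\fu)(1,x)|\le\frac14$ satisfies $\cP(\fu)\ge N$.
\end{prop}

With $N=2^d$, all hypotheses of Theorem~\ref{thm:intro} hold except for the invertibility of $\sigma$, and exponentially many parameters are needed.

\begin{proof}[Proof of Proposition~\ref{prop:lower1}]
Let $\Lambda=2\pi(2^N+1)$ and $\mu(x)=\min\{\Lambda\max\{x_3-1,0\},\frac14\}$. Let the first four components of $b$ be
\[
\chi_1(\Lambda x_2),\qquad\chi_1(\tfrac12-\Lambda x_1),\qquad1,\qquad\chi_1\big(16\Lambda x_4+\chi_{\mu(x)}(\tfrac12-\Lambda x_1)\big),
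\]
and let the others vanish. The four truncations and $\mu$ cost two gates each.

For $k\in\{1,\dots,2^N+1\}$ let $t_k=k\pi/\Lambda\le\frac12$, and start at $x^k=(0,0,1-t_k,0,\dots,0)$. The first four coordinates $x_1(t),\dots,x_4(t)$ of the solution are deterministic. We have $\Lambda x_2(t)=\frac12\sin(\Lambda t)$, $\frac12-\Lambda x_1(t)=\frac12\cos(\Lambda t)$, and $x_4(t)=0$ for $t\le t_k$.

On $[t_k,t_k+1/\Lambda]$ we have $(-1)^k\frac12\cos(\Lambda t)\ge\frac14$. There, $z=(-1)^kx_4$ solves $z'=\chi_1(16\Lambda z+\mu)$ with $\mu=\min\{\Lambda(t-t_k),\frac14\}$. Hence $z'\ge\mu$ and $z(t_k+1/\Lambda)\ge3/(16\Lambda)$. From then on $16\Lambda z\ge3$, so that $z'=1$. This shows that
\[
(-1)^ku(1,x^k)\ge\tfrac12-\tfrac1\Lambda>\tfrac14.
\]
Thus $\cR(\fu)(1,\cdot)$ has alternating signs at $2^N+1$ consecutive points of a line, and it has at least $2^N$ affine pieces on this line. Each gate at most doubles the number of pieces. Lemma~\ref{lem:circuit} therefore gives $2^{\cP(\fu)}\ge2^N$.
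\end{proof}

\subsection{Rough diffusion coefficients}

The second bound shows that drift and diffusion behave differently. A rough diffusion coefficient can run a computation of exponential length on a tiny spatial scale within unit time.

\begin{prop}\label{prop:lower2}
There are data with $T_d=1$, $b_d=0$, $F_d=0$, and diagonal $\sigma_d$ with diagonal entries in $[1,\sqrt3]$ that satisfy all hypotheses of Theorem~\ref{thm:intro} except for the polynomial bound on $\Lip(\sigma_d)$, and that have the following property. Suppose that there are $c\in\R$ and $\fu_d\in\ANNs$, $d\in\N$, with $\cP(\fu_d)\le cd^c$, with weights of absolute value at most $2^{cd^c}$, and with
\[
\sup_{x\in[-d,d]^d}|u_d(1,x)-\cR(\fu_d)(1,x)|\le\tfrac14.
\]
Then $\mathsf{NP}\subseteq\mathsf{P/poly}$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:lower2}]
\emph{The data.} There is $p_0\in(0,1)$ such that, for either sign and every starting point, a one-dimensional Brownian motion $Z$ satisfies $\pm\cos Z_\tau\ge\frac12$ for all $\tau\in[1,2]$ with probability at least $p_0$. For $n\in\N$ let
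\[
M=(2n)^3,\qquad m=4n^2,\qquad d=M+n+m,\qquad N=2\lceil np_0^{-n}\rceil,\qquad\eta=N^{-1/2}.
\]
In all other dimensions take $\sigma_d=I$ and $g_d=0$.

Write $x=(\xi,z,y)\in\R^M\times\R^n\times\R^m$. The coordinates $\xi_{\mathsf c}$ are indexed by the clauses $\mathsf c$ consisting of three literals in $n$ Boolean variables. Give the $j$-th variable the value $\cos(z_j/\eta)$ and its negation the value $-\cos(z_j/\eta)$. Let $\ell_{\mathsf c}(z)$ be the largest value of a literal of $\mathsf c$. With $\psi(r)=\min\{\max\{r,0\},1\}$ put
\[
g_d(x)=\psi\Big(\frac{100}m\sum_{i=1}^m\cos(y_i/\eta)-1\Big),\qquad\theta(x)=\max\Big\{g_d(x),\ \psi\Big(2\min_{\mathsf c}\max\{-\xi_{\mathsf c},\ell_{\mathsf c}(z)\}\Big)\Big\}.
\]
Let the diagonal entries of $\sigma_d$ be $1$ for $\xi$ and $z$, and $\sqrt{2-\theta(x)\cos(y_i/\eta)}$ for $y_i$.

We check \eqref{eq:I4}. The maps $r\mapsto|r|$ and $r\mapsto|r-2^j\pi|$, $j\in\N$, preserve the cosine, and $O(n+\ln(2/\eps))$ of them fold $[-1/(\eta\eps),1/(\eta\eps)]$ into $[0,2\pi]$. Piecewise affine interpolation then approximates $\cos(r/\eta)$ to accuracy $\eps$ for $|r|\le1/\eps$ by a bounded circuit with $O(n+1/\eps)$ gates. The remaining operations are maxima, minima, affine maps, and one fixed Lipschitz continuous function on $[0,1]\times[-1,1]$. For $\|x\|>1/\eps$, boundedness suffices. Hence \eqref{eq:I4} holds for a suitable $\kappa$.

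\emph{The dynamics.} Given a 3-CNF formula in $n$ variables, start at $\xi_{\mathsf c}=d$ for its clauses, $\xi_{\mathsf c}=-d$ for all other clauses, $z=0$, and $y_i=\eta(\frac\pi4+\frac\pi2(i\bmod4))$. We claim that, uniformly in the formula as $n\to\infty$, the value $u_d(1,x)$ tends to $1$ for satisfiable formulas and to $0$ for unsatisfiable ones.

Use the fast time $\tau=t/\eta^2\in[0,N]$, and let $Y_i=y_i/\eta$ and $S_k=\frac1m\sum_i\cos(kY_i)$ for $k\in\{1,2\}$. Then $S_1(0)=S_2(0)=0$, and It\^o's formula gives
\[
dS_1=\big[-S_1+\tfrac\theta4(1+S_2)\big]d\tau+d\mathcal M_1,\qquad dS_2=\Big[-4S_2+\tfrac{2\theta}m\sum\nolimits_i\cos Y_i\cos2Y_i\Big]d\tau+d\mathcal M_2.
\]
Here $\mathcal M_1,\mathcal M_2$ are continuous martingales whose quadratic variations grow at rate at most $12/m$.

Let $\delta=1/1200$. Consider the event that $|\mathcal M_k(\tau)-\mathcal M_k(j)|\le\delta$ for $k\in\{1,2\}$, all integers $0\le j<N$, and all $\tau\in[j,j+1]$, and that every $\xi_{\mathsf c}$ keeps its sign and satisfies $|\xi_{\mathsf c}|\ge1$ throughout. By the exponential martingale inequality, it fails with probability at most
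\[
4Ne^{-m\delta^2/24}+2Me^{-(d-1)^2/2},
\]
which tends to $0$. On this event, integration by parts on each unit interval shows that $I_k(\tau)=\int_0^\tau e^{-k^2(\tau-r)}\,d\mathcal M_k(r)$ satisfies $|I_k|\le6\delta=\frac1{200}$. Hence $S_2\ge-\frac12-\frac1{200}$, and
\[
S_1=A+I_1,\qquad\text{where}\qquad A(0)=0,\quad A'=-A+\tfrac\theta4(1+S_2),\quad\tfrac14(1+S_2)\ge0.12.
\]

If the formula is unsatisfiable, then for every $z$ one of its clauses has $\ell_{\mathsf c}(z)\le0$. So $\theta=0$ and $A=0$ as long as $S_1\le\frac1{100}$. By continuity, $S_1\le\frac1{200}$ at all times, and $g_d(X_1)=0$.

Suppose that the formula is satisfiable. The coordinates $z_j/\eta$ are independent Brownian motions in the fast time. Except with probability $(1-p_0^n)^{N/2}\le e^{-n}$, there is thus a unit interval in $[0,N]$ on which every clause of the formula has $\ell_{\mathsf c}(z)\ge\frac12$. On this interval $\theta=1$, so at its end $A\ge0.12(1-e^{-1})>0.03$. Whenever $A\ge0.025$ we have $S_1\ge0.02$, hence $\theta=1$ and $A'\ge0.12-A$. So $A\ge0.03$ at all later times, and $g_d(X_1)=1$. This proves the claim.

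\emph{Conclusion.} For large $n$, the value $u_d(1,x)$ is within $\frac18$ of the indicator of satisfiability. By the bounds on the size and the weights of $\fu_d$, all neuron values and all error amplification factors are at most exponential in a polynomial of $d$. Fixed-point arithmetic with polynomially many bits therefore evaluates $\cR(\fu_d)(1,x)$ to accuracy $\frac1{16}$. Comparing the result with $\frac12$ decides 3-SAT by Boolean circuits of polynomial size.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AJKP} J.~Ackermann, A.~Jentzen, B.~Kuckuck, and J.~L.~Padgett. Deep neural networks with ReLU, leaky ReLU, and softplus activation provably overcome the curse of dimensionality for space-time solutions of semilinear partial differential equations. arXiv:2406.10876 (2024).

\bibitem{Bellman} R.~Bellman. \emph{Dynamic Programming}. Princeton University Press, 1957.

\bibitem{BJ} O.~Bencheikh and B.~Jourdain. Convergence in total variation of the Euler--Maruyama scheme applied to diffusion processes with measurable drift coefficient and additive noise. \emph{SIAM J. Numer. Anal.} 60 (2022).

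\bibitem{CCLLSZ} S.~Chen, S.~Chewi, J.~Li, Y.~Li, A.~Salim, and A.~R.~Zhang. Sampling is as easy as learning the score: theory for diffusion models with minimal data assumptions. \emph{ICLR} (2023).

\bibitem{CHW} P.~A.~Cioica-Licht, M.~Hutzenthaler, and P.~T.~Werner. Deep neural networks overcome the curse of dimensionality in the numerical approximation of semilinear partial differential equations. arXiv:2205.14398 (2022).

\bibitem{CKKLW} F.~Cucker, M.~Karpinski, P.~Koiran, T.~Lickteig, and K.~Werther. On real Turing machines that toss coins. \emph{Proc. 27th ACM STOC} (1995).

\bibitem{Dal} A.~S.~Dalalyan. Theoretical guarantees for approximate sampling from smooth and log-concave densities. \emph{J. R. Stat. Soc. Ser. B} 79 (2017).

\bibitem{DGL} K.~Dareiotis, M.~Gerencs\'er, and K.~L\^e. Quantifying a convergence theorem of Gy\"ongy and Krylov. \emph{Ann. Appl. Probab.} 33 (2023).

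\bibitem{DR} A.~Debussche and M.~Romito. Existence of densities for the 3D Navier--Stokes equations driven by Gaussian noise. \emph{Probab. Theory Related Fields} 158 (2014).

\bibitem{EHJ} W.~E, J.~Han, and A.~Jentzen. Algorithms for solving high dimensional PDEs: from nonlinear Monte Carlo to machine learning. \emph{Nonlinearity} 35 (2022).

\bibitem{FP} N.~Fournier and J.~Printems. Absolute continuity for some one-dimensional processes. \emph{Bernoulli} 16 (2010).

\bibitem{GJ} P.~W.~Goldberg and M.~R.~Jerrum. Bounding the Vapnik--Chervonenkis dimension of concept classes parameterized by real numbers. \emph{Machine Learning} 18 (1995).

\bibitem{GGJKS} L.~Gonon, P.~Grohs, A.~Jentzen, D.~Kofler, and D.~\v{S}i\v{s}ka. Uniform error estimates for artificial neural network approximations for heat equations. \emph{IMA J. Numer. Anal.} 42 (2022).

\bibitem{GS} L.~Gonon and C.~Schwab. Deep ReLU neural networks overcome the curse of dimensionality for partial integrodifferential equations. \emph{Anal. Appl.} 21 (2023).

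\bibitem{GHJW} P.~Grohs, F.~Hornung, A.~Jentzen, and P.~von Wurstemberger. A proof that artificial neural networks overcome the curse of dimensionality in the numerical approximation of Black--Scholes partial differential equations. \emph{Mem. Amer. Math. Soc.} 284 (2023).

\bibitem{HJE} J.~Han, A.~Jentzen, and W.~E. Solving high-dimensional partial differential equations using deep learning. \emph{Proc. Natl. Acad. Sci. USA} 115 (2018).

\bibitem{HJS} F.~Hornung, A.~Jentzen, and D.~Salimova. Space-time deep neural network approximations for high-dimensional partial differential equations. arXiv:2006.02199 (2020).

\bibitem{HJKN} M.~Hutzenthaler, A.~Jentzen, T.~Kruse, and T.~A.~Nguyen. A proof that rectified deep neural networks overcome the curse of dimensionality in the numerical approximation of semilinear heat equations. \emph{SN Partial Differ. Equ. Appl.} 1 (2020).

\bibitem{HJKNW} M.~Hutzenthaler, A.~Jentzen, T.~Kruse, T.~A.~Nguyen, and P.~von Wurstemberger. Overcoming the curse of dimensionality in the numerical approximation of semilinear parabolic partial differential equations. \emph{Proc. R. Soc. A} 476 (2020).

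\bibitem{JSW} A.~Jentzen, D.~Salimova, and T.~Welti. A proof that deep artificial neural networks overcome the curse of dimensionality in the numerical approximation of Kolmogorov partial differential equations with constant diffusion and nonlinear drift coefficients. \emph{Commun. Math. Sci.} 19 (2021).

\bibitem{MS} I.~Mukhammadiev and D.~Salimova. Residual neural networks overcome the curse of dimensionality for semilinear heat equations. arXiv:2609.03626 (2026).

\bibitem{NN} A.~Neufeld and T.~A.~Nguyen. Multilevel Picard approximations and deep neural networks with ReLU, leaky ReLU, and softplus activation overcome the curse of dimensionality when approximating semilinear parabolic partial differential equations in $L^p$-sense. \emph{J. Comput. Appl. Math.} 487 (2026), 117736.

\bibitem{RZ} C.~Reisinger and Y.~Zhang. Rectified deep neural networks overcome the curse of dimensionality for nonsmooth value functions in zero-sum games of nonlinear stiff systems. \emph{Anal. Appl.} 18 (2020).

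\bibitem{SL} R.~Shen and Y.~T.~Lee. The randomized midpoint method for log-concave sampling. \emph{NeurIPS} (2019).

\bibitem{SS} J.~Sirignano and K.~Spiliopoulos. DGM: A deep learning algorithm for solving partial differential equations. \emph{J. Comput. Phys.} 375 (2018).

\bibitem{SV} D.~W.~Stroock and S.~R.~S.~Varadhan. \emph{Multidimensional Diffusion Processes}. Springer, 1979.

\bibitem{Tel} M.~Telgarsky. Benefits of depth in neural networks. \emph{COLT} (2016).

\bibitem{VC} V.~N.~Vapnik and A.~Ya.~Chervonenkis. On the uniform convergence of relative frequencies of events to their probabilities. \emph{Theory Probab. Appl.} 16 (1971).

\end{thebibliography}

\end{document}
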